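\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotics of the quasi-open six vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the fluctuations of the boundary current in the quasi-open six vertex model, a model with two open boundaries whose asymptotics were left as an open question by He and Wheeler. For fixed parameters we prove a Baik--Rains transition. On the relaxation scale we prove, for every fixed asymmetry, that the current converges with all moments to an explicit family of laws. When one boundary is near critical, the limit is the one-point law of the half-space KPZ equation at a finite time. The proofs rest on an exact formula for the free boundary $q$-Whittaker measure as a Gaussian average of Fredholm determinants. We also obtain limit theorems for that measure and for the quasi-periodic six vertex model.
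\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An open boundary changes the fluctuations of a model in the Kardar--Parisi--Zhang (KPZ) class. For free fermionic models with one boundary, Baik and Rains \cite{BR01a,BR01b} found a transition from GSE to GOE to Gaussian fluctuations as the boundary is strengthened. At positive temperature, the critical case was proved in \cite{BBCW18}. The whole transition was then obtained by Imamura, Mucciconi, and Sasamoto \cite{IMS21,IMS22} for the log-gamma polymer and the KPZ equation, and by He \cite{H23} for the ASEP and the six vertex model.

Two boundaries at distance $N$ introduce the relaxation time scale $N^{3/2}$, on which both are felt at once. As far as we know, limit laws on this scale have been confined to zero temperature. Betea, Bouttier, Nejjar, and Vuleti\'c \cite{BBNV18,BBNV19} found deformations of the Tracy--Widom laws in the free boundary Schur process, and Liao, Yang, and Zhang \cite{LYZ26} recently constructed the scaling limit of the open TASEP. More is known for periodic systems. The ASEP on a ring is treated in \cite{ACS26}, and the kernel governing the KPZ equation was seen to arise from the periodic Schur process in \cite{BB19,BO21}.

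He and Wheeler \cite{HW25} introduced a positive temperature model with two boundaries, the quasi-open six vertex model, as a companion to their quasi-periodic model \cite{HW23}. It has an asymmetry parameter $t$, and its rapidities decay into the past at a rate set by a second parameter $q$. They matched it with a free boundary Hall--Littlewood process, and proved a $(q,t)$ symmetry and contour integral formulas for the dual $q$-Whittaker measure. No Pfaffian structure is known when $q$ and $t$ are both nonzero, and they posed the asymptotics of both vertex models as an open question \cite[Section 1.3]{HW25}.

We answer this question for the boundary current, both for fixed parameters and on the relaxation scale. Our starting point is that the relevant distribution function is an \emph{average} of free fermionic quantities over a Gaussian specialization. The device behind this is the Hubbard--Stratonovich transformation. Murthy \cite{Mu22} combined it with the Borodin--Okounkov formula \cite{BO00} to expand unitary matrix integrals from gauge theory, and we use an orthogonal version of his argument. In our setting the Gaussian variables are real, so the operators which appear are self-adjoint contractions. This gives bounds which survive the averaging, even as $q\to1$ and the random specialization becomes singular.

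\subsection{Main results}

\subsubsection{The model}
Fix $t\in[0,1)$, rapidities $y\in(0,1)^N$ and boundary parameters $a,b$. Consider the triangle of vertices $(i,j)$ with $1\le i\le j\le N$. Row $j$ enters from the left and ends at $(j,j)$, where column $j$ begins and runs upwards. Each edge carries at most one arrow. Put
\[
\mathsf p_{ij}=\frac{1-y_iy_j}{1-ty_iy_j}\quad(i<j),\qquad
\mathsf p_{jj}=\frac{1-y_j^2}{(1+ay_j)(1+by_j)}.
\]
At a vertex with $i<j$ the number of arrows is conserved. A lone horizontal arrow goes straight with probability $\mathsf p_{ij}$, a lone vertical arrow goes straight with probability $t\mathsf p_{ij}$, and otherwise the arrow turns. At $(j,j)$ an incoming arrow is absorbed with probability $\mathsf p_{jj}$, and otherwise goes up. If no arrow arrives there, one is emitted with probability $-ab\,\mathsf p_{jj}$. Let $\mathsf T_y^{a,b}$ be the Markov kernel taking the set of rows which enter empty to the set of columns which exit occupied.

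Now fix $q\in(0,1)$, $x=(x_1,\dots,x_N)\in(0,1)^N$, and parameters with
\begin{equation}\label{eq:param}
-a\le b\le0,\qquad -c\le d\le 0,\qquad ab>-1,\qquad cd\ge-q,\qquad ac<1 .
\end{equation}
The first four conditions make all weights probabilities, and the last makes the Hall--Littlewood process summable. The \emph{quasi-open six vertex model} \cite[Section 5.1]{HW25} glues infinitely many triangles into a strip. Every second triangle is reflected in the diagonal, with arrows and holes exchanged. Equivalently, it is the Markov chain $\cdots\to\eta_2\to\eta_1\to\eta_0$ of subsets of $\{1,\dots,N\}$, started from the empty set at $k=\infty$, whose step $\eta_{k+1}\to\eta_k$ has kernel
\[
\mathsf T^{a,b}_{q^{k/2}x}\quad(k\text{ even}),\qquad\qquad
\mathsf T^{c/\sqrt q,\,d/\sqrt q}_{q^{k/2}x}\quad(k\text{ odd}).
\]
We study
\[
J=\sum_{k\ge0}|\eta_k|,
\]
which is $H+V+|S|$ in the notation of \cite{HW25}. For even $k$, the net number of arrows leaving triangle $k$ through its boundary is $N-|\eta_{k+1}|-|\eta_k|$. So $J$ is the integrated current through the $(a,b)$ boundary, measured as a deficit from the largest possible current. The scaling constants are
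\begin{equation}\label{eq:f}
f(w)=\sum_{i=1}^N\sum_{j\ge0}\log\frac{1+q^jx_ie^{w}}{1+q^jx_ie^{-w}},\qquad
\mu=f'(0),\qquad \sigma=\Big(\frac{f'''(0)}2\Big)^{1/3}.
\end{equation}

\subsubsection{Results for fixed parameters}
For a trace class operator $K$ and $e\in\{0,1\}$, let
\[
D_e(K)=\tfrac12\big(\det(1+K)+(-1)^e\det(1-K)\big).
\]
Let $\mathrm{Ai}_r$ be the operator on $L^2(0,\infty)$ with kernel $\mathrm{Ai}(r+y+y')$. In the normalization of \cite{BR01b}, the Tracy--Widom laws are $F_{\rm GOE}(r)=\det(1-\mathrm{Ai}_r)$ and $F_{\rm GSE}(r)=D_0(\mathrm{Ai}_r)$, see \cite{FS05}.

\begin{thm}\label{thm:BR}
Fix $q,t,a,b,c,d$ as above, let every $x_i$ equal a fixed $x\in(0,1)$, and put $\hat a=\max(a,c)$. As $N\to\infty$ the following hold.
\begin{enumerate}[(a)]
\item If $\hat a<1$, then $\PP(J\le\mu+\sigma r)\to F_{\rm GSE}(r)$.
\item If $\hat a=1$, then $\PP(J\le\mu+\sigma r)\to F_{\rm GOE}(r)$.
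\item If $1<\hat a<\max(q,t)^{-3/2}$, then $(J-f'(\log\hat a))/\sqrt{f''(\log \hat a)}$ converges in distribution to a standard Gaussian.
\end{enumerate}
\end{thm}

\subsubsection{Results on the relaxation scale}
About $(1-q)^{-1}$ triangles have rapidities of order one, and each accounts for order $N$ time steps. The relaxation scale is therefore $1-q\asymp N^{-1/2}$. To describe the limit, let $\tau>0$ and let $B\ne(0,0)$ be a list of at most two nonnegative numbers. Define
\begin{gather}
\phi(W)=e^{\tau W^3/6}\,\Gamma(2W)\prod_{\rho\in B}\frac{\Gamma(\rho-W)}{\Gamma(\rho+W)},\notag\\
\mathcal F_{\tau,B}(r)=\sum_k\frac1{k!}\int\prod_{i=1}^k\frac{dW_i}{2\pi\mathrm i}\,\phi(W_i)e^{-rW_i}
\prod_{i<j}\frac{W_i-W_j}{W_i+W_j}\,\frac{\sin\pi(W_i-W_j)}{\sin\pi(W_i+W_j)}.\label{eq:limit}
\end{gather}
The contours are a vertical line slightly to the right of $0$. The sum is over even $k\ge0$, or over all $k\ge0$ if $0\in B$. Let $\mathsf G_B=-\log\mathsf g$ if $B$ has at most one entry, and $\mathsf G_B=-\log\mathsf g-\log\mathsf g'$ if $B=(\rho_1,\rho_2)$. Here $\mathsf g,\mathsf g'$ are independent Gamma variables of shapes $1$ and $\rho_1+\rho_2$.

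We write $\mathcal H_\omega(\tau)=\log\mathcal Z(0,\tau)+\tau/24$ for the narrow wedge solution of the half-space KPZ equation at the boundary. Thus $\partial_\tau\mathcal Z=\frac12\partial_y^2\mathcal Z+\mathcal Z\dot{\mathcal W}$ on $y\ge0$, with $\partial_y\mathcal Z=\omega\mathcal Z$ at $y=0$ and delta initial data, normalized as in \cite{IMS22}.

\begin{thm}\label{thm:relax}
Fix $t\in[0,1)$, $x\in(0,1)$, $\gamma>0$ and $b,d$. Let $x_i=x$ and
\[
q=e^{-\gamma/\sqrt N},\qquad \tau=\frac{2\gamma^2x}{(1+x)^2}.
\]
Let each of $a,c$ be either fixed in $[0,1)$ or equal to $q^\rho$ for a fixed $\rho\ge0$, subject to \eqref{eq:param}. Let $B$ be the list of the exponents $\rho$ which occur. Then the series \eqref{eq:limit} converges. There is a random variable $X_{\tau,B}$, unique in law and taken independent of $\mathsf G_B$, with $\PP(X_{\tau,B}+\mathsf G_B\le r)=\mathcal F_{\tau,B}(r)$, and
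\[
\frac{\gamma}{\sqrt N}\,(J-\E J)\longrightarrow X_{\tau,B}-\E X_{\tau,B}
\]
in distribution and with all moments. If $B=(\omega+\frac12)$ with $\omega>-\frac12$, then $X_{\tau,B}$ has the law of $\mathcal H_\omega(\tau)$.
\end{thm}

\begin{rmk}
The asymmetry is not scaled here, so the KPZ equation does not appear for the usual reason. Theorem \ref{thm:general} shows that the same limits arise when $q$ is fixed and $t\to1$. On the KPZ scale, the $(q,t)$ symmetry of \cite{HW25} thus trades finite width for weak asymmetry. That theorem also covers inhomogeneous rapidities, all intermediate rates $1-q\gg N^{-1/2}$, and the critical windows $a,c\uparrow1$.
\end{rmk}

\subsubsection{An exact formula}
Let $P_{\lambda/\nu}(X;q,0)$ be a skew $q$-Whittaker function, and let $b_\lambda=\prod_i(q;q)^{-1}_{\lambda_i-\lambda_{i+1}}$. The central object of \cite{HW25} is
\begin{equation}\label{eq:Z}
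Z_n(X;q,t)=\sum_{\substack{\nu\subseteq\lambda,\ \lambda_1\le n\\ \lambda',\nu'\text{ even}}}
\frac{b_\lambda\,t^{|\nu|/2}}{(q;q)_{n-\lambda_1}}P_{\lambda/\nu}(X;q,0),
\end{equation}
which we sum in order of increasing $|\lambda|$. We put $Z_\infty=\lim_nZ_n$, and
\[
M_k=(1-q^k)(1-t^k),\qquad v_k=M_k^{-1}-1,\qquad v_{k/2}=0\ \text{ for odd }k.
\]
Call a real sequence $P=(P_k)_{k\ge1}$ \emph{admissible} if $\limsup|P_k|^{1/k}<1$, and let
\[
\varphi_P(z)=\exp\sum_{k\ge1}\frac{P_k}k(z^k-z^{-k}).
\]
For a function $\varphi=\sum_j\varphi_jz^j$ on the unit circle, $H_n(\varphi)$ denotes the Hankel matrix $(\varphi_{n+i+j})_{i,j\ge0}$.

\begin{thm}\label{thm:formula}
Let $q,t\in[0,1)$, and let $X$ be a specialization whose power sums $p_k$ are admissible. Let $\xi_k$ be independent standard Gaussians, and set
\begin{equation}\label{eq:P}
P_k=(1+v_k)p_k-v_{k/2}+\sqrt{kv_k}\,\xi_k .
\end{equation}
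Then for all $n\ge0$,
\[
\frac{Z_n(X;q,t)}{Z_\infty(X;q,t)}=\E\,D_0\big(H_n(\varphi_P)\big).
\]
\end{thm}

\subsection{Further directions}
We expect the upper bound on $\hat a$ in Theorem \ref{thm:BR}(c) to be unnecessary. It comes from the radius of convergence of the random series in $\varphi_P$. We also do not treat the region $ac\ge1$, the regime $1-q\ll N^{-1/2}$, or the height in the interior of the strip. Since the rapidities decay, our limit laws should not be confused with those of the time-homogeneous open ASEP.

\subsection{Organization}
Section \ref{sec:prelim} collects the results we quote and some facts about Hankel operators. Theorem \ref{thm:formula} is proved in Section \ref{sec:formula}. Section \ref{sec:KPZ} contains the general limit theorem, from which Theorem \ref{thm:BR}(a),(b) and Theorem \ref{thm:relax} follow, and Section \ref{sec:gauss} proves Theorem \ref{thm:BR}(c). Section \ref{sec:related} treats the free boundary $q$-Whittaker measure and the quasi-periodic model.

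\section{Preliminaries}\label{sec:prelim}
We follow \cite{M95} for symmetric functions. Specializations are added by adding power sums, and $A$ denotes the alphabet $(a,b,c,d)$. We write $(z;q,t)_\infty=\prod_{i,j\ge0}(1-q^it^jz)$. The letters $C$ and $\eps$ denote large and small positive constants.

\subsection{Free boundary measures}
Let $h_m(z;q)=\sum_k\binom mk_qz^k$. For a partition $\lambda$ with multiplicities $m_i$, let
\[
h_\lambda(a,b;q)=\prod_{i\text{ odd}}a^{m_i}h_{m_i}(b/a;q)\prod_{i\text{ even}}h_{m_i}(ab;q).
\]
We use three known results. The first is the identity of Imamura, Mucciconi, and Sasamoto \cite[Theorem 10.12]{IMS21}, which is also a case of \cite[Theorem 1.1]{HW25}:
\begin{equation}\label{eq:IMS}
Z_n(X;q,0)=Z_n(X;0,q).
\end{equation}
The second is \cite[Proposition 3.1]{HW25}, which states that
\begin{gather}
Z_n(X+A;q,t)=\sum_{\nu\subseteq\lambda,\ \lambda_1\le n}\frac{h_{n-\lambda_1}(ab;q)}{(q;q)_{n-\lambda_1}}\,\mathsf w(\lambda,\nu),\label{eq:absorb}\\
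\mathsf w(\lambda,\nu)=b_\lambda\,h_{\lambda'}(a,b;q)\,P_{\lambda/\nu}(X;q,0)\,t^{|\nu|/2}h_{\nu'}(c/\sqrt t,d/\sqrt t;q).\notag
\end{gather}
The weights $\mathsf w$ define the free boundary $q$-Whittaker measure. Now exchange $q$ and $t$, and take $X=\hat x$, where $p_k(\hat x)=(-1)^{k-1}(1-t^k)p_k(x)$. After conjugating the partitions, the Macdonald involution turns $\mathsf w$ into the free boundary Hall--Littlewood weight
\begin{equation}\label{eq:HL}
h_\lambda(a,b;t)\,P_{\lambda/\nu}(x;0,t)\,\frac{q^{|\nu|/2}h_\nu(c/\sqrt q,d/\sqrt q;t)}{\prod_i(t;t)_{m_i(\nu)}} .
\end{equation}
Under \eqref{eq:param} these weights are nonnegative, since $h_m(z;t)\ge0$ for $z\ge-1$ by the three term recurrence. All pairwise products of $a,b,c,d$ lie in $(-1,1)$, so the weights are summable by the proof of \cite[Theorem 2.4]{HW25}.

The third result is the matching \cite[Theorem 5.2]{HW25}, for the weights \eqref{eq:HL} used in its proof. It identifies the joint law of $\ell(\nu)$ and $\ell(\lambda)-\ell(\nu)$ with that of $H+V+\chi$ and $|S|$, where $\chi$ is an independent shift. So $\ell(\lambda)$ has the law of $J+\chi$. About $\chi$ we use only that its law does not depend on $x$.

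\begin{prop}\label{prop:gf}
Assume \eqref{eq:param}, and let $F_n=Z_n(\hat x+A;t,q)/Z_\infty(\hat x+A;t,q)$. For $|\zeta|<1$,
\begin{equation}\label{eq:gf}
G(\zeta)\,\E\,\zeta^J=(1-\zeta)\sum_{n\ge0}F_n\zeta^n,
\end{equation}
where $G(1)=1$ and $G(\zeta)$ is proportional to
\begin{equation}\label{eq:G}
\frac{(1-\zeta)\,(abcd\zeta^2;q,t)_\infty}{(\zeta;q,t)_\infty(abcd\zeta;q,t)_\infty}\prod_{s\in\{ab,ac,ad,bc,bd,cd\}}\frac1{(s\zeta;q,t)_\infty}.
\end{equation}
\end{prop}

\begin{proof}
We have $\sum_mh_m(ab;t)\zeta^m/(t;t)_m=1/(\zeta,ab\zeta;t)_\infty$. By \eqref{eq:absorb}, $\sum_nF_n\zeta^n$ is proportional to $\E\zeta^{J+\chi}/(\zeta,ab\zeta;t)_\infty$. As $F_n\to1$, this gives \eqref{eq:gf} with $G(1)=1$ and $G$ independent of $x$. To compute $G$, set $x=0$, so that $J=0$ and $\lambda=\nu$. The sum of \eqref{eq:HL} against $\zeta^{\ell(\nu)}$ then factors over the multiplicities. By Mehler's formula, as in the proof of \cite[Lemma 5.12]{HW25}, the multiplicities $m_{2j}$ and $m_{2j-1}$ contribute
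\[
\frac{(abcdq^{2j-1}\zeta^2;t)_\infty}{(q^j\zeta,\,abq^j\zeta,\,cdq^{j-1}\zeta,\,abcdq^{j-1}\zeta;t)_\infty}
\quad\text{and}\quad
\frac{(abcdq^{2j-2}\zeta^2;t)_\infty}{\prod_{s\in\{ac,ad,bc,bd\}}(sq^{j-1}\zeta;t)_\infty}.
\]
The product over $j\ge1$, multiplied by $(1-\zeta)/(\zeta,ab\zeta;t)_\infty$, is \eqref{eq:G}.
\end{proof}

\subsection{Hankel operators}
Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert--Schmidt norms. Recall that $\det(1+K)=\sum_k\tr\wedge^kK$ and $|\tr\wedge^kK|\le\|K\|_1^k/k!$.

Suppose $\varphi$ is analytic near the annulus $1\le|z|\le e^\delta$. Then $H_n=H_n(\varphi)$ is the average over $|z|=e^\delta$ of the rank one matrices $\varphi(z)z^{-n}(z^{-i-j})_{i,j\ge0}$. Hence, with all integrals over that circle,
\begin{align}
\|H_n\|_1&\le\frac1{1-e^{-2\delta}}\oint|\varphi(z)z^{-n}|\,\frac{|dz|}{2\pi|z|},\label{eq:norm}\\
\tr\wedge^kH_n&=\frac1{k!}\oint\prod_{i=1}^k\frac{dz_i}{2\pi\mathrm iz_i}\,\varphi(z_i)z_i^{-n}\ \det\Big[\frac1{1-(z_iz_j)^{-1}}\Big]_{i,j=1}^k.\label{eq:wedge}
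\end{align}
Suppose also that $|\varphi|=1$ on the unit circle, so that $\|H_n\|\le1$. If $\varphi$ has real coefficients, then $H_n$ is self-adjoint. Since $1+\lambda\le e^{\lambda-\lambda^2/4}$ on $[-1,1]$, we then have
\begin{equation}\label{eq:detbound}
0\le\det(1\pm H_n)\le\exp\big(|\tr H_n|-\tfrac14\|H_n\|_2^2\big).
\end{equation}
Finally, suppose $|z\varphi'/\varphi|\le R$ on the annulus. Then $|\varphi|\le e^\delta$ on $|z|=e^{\delta/(2+R)}$, and using this circle in \eqref{eq:wedge} with $k=1$ gives
\begin{equation}\label{eq:crude}
e^{|\tr H_n|}\le(2+R)^{C(\delta)}\qquad(n\ge0).
\end{equation}

The next lemma is a Toeplitz plus Hankel version of the Borodin--Okounkov formula, of the kind proved by Basor and Ehrhardt \cite{BE09}. We include a proof to fix the indices. For a matrix $U$ write $U_k=(-1)^{k-1}\tr U^k$, and let
\[
\Omega_P(U)=\exp\sum_k\frac{P_kU_k}k,\qquad \Pi(P)=\exp\sum_k\frac{P_k^2-P_{2k}}{2k}.
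\]
Integrals over the orthogonal group $O(n)$ are taken with respect to Haar probability measure.

\begin{lem}\label{lem:BO}
For admissible $P$ and $e\in\{0,1\}$,
\begin{align*}
\int_{O(n)}(\det U)^e\,\Omega_P(U)\,dU&=\Pi(P)\,D_e\big(H_n(\varphi_P)\big),\\
\int_{O(n)}\det(1+U)\,\Omega_P(U)\,dU&=\Pi(P)\,e^{\sum_kP_k/k}\det\big(1+H_n(-\varphi_P/z)\big).
\end{align*}
\end{lem}

\begin{proof}
Replace $P_k$ by $\epsilon^kP_k$. Both sides are then analytic in $\epsilon$ near the closed unit disc, and their Taylor coefficients are polynomials in the $P_k$. So we may assume that $P_k=p_k(y)$ for a finite alphabet $y$ of distinct numbers in $(0,1)$. In this case $\Omega_P(U)=\prod_i\det(1+y_iU)$ and $\Pi(y)=\prod_{i<j}(1-y_iy_j)^{-1}$.

Let $y^I$ be $y$ with the letters indexed by $I$ inverted. We have
\begin{equation}\label{eq:weyl}
\int_{O(n)}\prod_i\det(1+y_iU)\,dU=\sum_{\lambda'\text{ even},\ \lambda_1\le n}s_\lambda(y)=\sum_{|I|\text{ even}}\Pi(y^I)\prod_{i\in I}y_i^n.
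\end{equation}
The first equality is in \cite{BR01a}. The second is the bounded Littlewood identity \cite{O98}, with the rectangular even orthogonal character written out by Weyl's formula. Since
\begin{equation}\label{eq:invert}
\det(1+yU)=y^n\det U\,\det(1+y^{-1}U),
\end{equation}
inserting $\det U$ on the left of \eqref{eq:weyl} replaces even $|I|$ by odd $|I|$ on the right.

On the other hand $\varphi_P=\prod_i\frac{1-y_i/z}{1-y_iz}$. Taking residues at $z=1/y_i$, its $l$th coefficient for $l\ge0$ is
\[
\sum_iy_i^l(1-y_i^2)\prod_{j\ne i}\frac{1-y_iy_j}{1-y_j/y_i}.
\]
So $H_n$ has finite rank, and the Cauchy determinant for $\det[(1-y_iy_j)^{-1}]$ gives
\[
\tr\wedge^kH_n=\sum_{|I|=k}\ \prod_{i\in I}y_i^n\prod_{i\in I,\,j\notin I}\frac{1-y_iy_j}{1-y_j/y_i}\prod_{\substack{i,j\in I\\ i<j}}(-y_iy_j)
=\sum_{|I|=k}\frac{\Pi(y^I)}{\Pi(y)}\prod_{i\in I}y_i^n .
\]
This proves the first formula. For the second, add the letter $1$ to $y$ in \eqref{eq:weyl} and use $(1-y_i)/(1-y_i^{-1})=-y_i$.
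\end{proof}

\section{A Gaussian average of Fredholm determinants}\label{sec:formula}
We first write $Z_n$ as an integral over $O(n)$, and then linearize its weight.

\subsection{An orthogonal matrix integral}
Let $\ell_{2j}=1-(1+q^j)(1+t^j)=1-M_{2j}/M_j$, and let $\ell_k=0$ for odd $k$.

\begin{prop}\label{prop:On}
With $p=(p_k(X))_{k\ge1}$, we have
\begin{equation}\label{eq:On}
Z_n(X;q,t)=\int_{O(n)}\Omega_p(U)\,\exp\sum_{k\ge1}\Big(\frac{1-M_k}{2k}U_k^2+\frac{\ell_k}kU_k\Big)\,dU .
\end{equation}
\end{prop}

\begin{proof}
We begin with formal power series. For the $q$-Whittaker inner product, $P_{\lambda/\nu}=Q_\nu^\perp P_\lambda$ and $p_k^\perp=k(1-q^k)\partial_k$, where $\partial_k=\partial/\partial p_k$. The Littlewood identity \cite[VI.7, Example 4]{M95} reads
\[
\sum_{\nu'\text{ even}}t^{|\nu|/2}Q_\nu(X;q,0)=\exp\sum_kt^k\frac{p_k^2-p_{2k}}{2k(1-q^k)}.
\]
Hence $Z_n(X;q,t)=\mathcal S(q,t)Z_n(X;q,0)$, where
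\[
\mathcal S(q,t)=\exp\sum_kt^k\Big(\frac{k(1-q^k)}2\partial_k^2-(1+q^k)\partial_{2k}\Big).
\]
Using this twice, with \eqref{eq:IMS} in between, gives $Z_n(X;q,t)=\mathcal S(q,t)\mathcal S(0,q)Z_n(X;0,0)$. By \eqref{eq:weyl}, $Z_n(X;0,0)=\int\Omega_p(U)\,dU$, and $\partial_k$ acts on $\Omega_p(U)$ as multiplication by $U_k/k$. This yields \eqref{eq:On}.

For admissible $p$, rescale $(X,t)$ to $(\epsilon X,\epsilon^2t)$. The integral is analytic in $\epsilon$ near the closed unit disc, and the terms of \eqref{eq:Z} have degree $|\lambda|$ in $\epsilon$. So the identity holds numerically.
\end{proof}

The same argument, with $c,d$ also rescaled, applies to the series \eqref{eq:absorb}. There each $s\in A$ enters the integral through the polynomial $\det(1+sU)$, so its size is unrestricted. The integral is symmetric in $(q,t)$ and in $(a,b,c,d)$, and we omit $q,t$ from now on.

\begin{ex}
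For $n=1$ we have $U=\pm1$, and the exponential in \eqref{eq:On} equals $1/M_1$. So $Z_1(X)=\sum_je_{2j}(X)/((1-q)(1-t))$, in agreement with the example in \cite[Section 1.2]{HW25}.
\end{ex}

\subsection{Proof of Theorem \ref{thm:formula}}
We prove slightly more. Let $Z_n^e$ be the integral \eqref{eq:On} with $(\det U)^e$ inserted.

\begin{prop}\label{prop:formula}
If $X$ is admissible and $P$ is given by \eqref{eq:P}, then
\[
Z_n^e(X)=Z_\infty(X)\,\E D_e(H_n(\varphi_P)).
\]
If $X$ is an admissible specialization plus the letter $1$, then $Z_n(X)=Z_\infty(X)\,\E\det(1+H_n(\varphi_P))$. In this case $\varphi_P$ means $-z^{-1}\varphi_{P-1}$, that is, the letter $1$ contributes the factor $\frac{1-1/z}{1-z}=-\frac1z$.
\end{prop}

\begin{proof}
Let $u=\max(q,t)$. If $u=0$ this is Lemma \ref{lem:BO}, so let $u>0$. Let $P_k^0$ be independent Gaussians with means $p_k+\ell_k$ and variances $k(1-M_k)\asymp ku^k$. The sequence $P^0$ is almost surely admissible, and the integrand of \eqref{eq:On} equals $\E\,\Omega_{P^0}(U)$. As $\Omega_{P^0}>0$ we may exchange the integrals, and Lemma \ref{lem:BO} gives
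\[
Z_n^e(X)=\E\big[\Pi(P^0)\,D_e(H_n(\varphi_{P^0}))\big].
\]
The weight $\Pi(P^0)$ is the product over $k$ of $\exp\big((P^0_k)^2/2k-\mathbf 1_{k\text{ even}}P^0_k/k\big)$. Tilting the law of $P_k^0$ by its factor gives a Gaussian with variance $k(1-M_k)/M_k=kv_k$ and mean
\[
\frac{p_k+\ell_k}{M_k}-\mathbf 1_{k\text{ even}}v_k=(1+v_k)p_k-v_{k/2}.
\]
This is the law of $P_k$. The means of $P_k$ and $P_k^0$ differ by $O(u^k)$, and the ratio of their variances is $1+O(u^k)$. By Kakutani's theorem the laws of $P$ and $P^0$ are equivalent, with density the product of the individual densities. So the density is $\Pi/C_*$ for a constant $C_*$, and
\[
Z_n^e(X)=C_*\,\E D_e(H_n(\varphi_P)).
\]
As $n\to\infty$, $\|H_n\|_1\to0$ almost surely. The supremum of $|z\varphi_P'/\varphi_P|$ over a thin annulus has all moments, so \eqref{eq:detbound} and \eqref{eq:crude} allow dominated convergence. Taking $e=0$ gives $C_*=Z_\infty(X)$.

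For the last assertion use the second formula of Lemma \ref{lem:BO}. Its extra factor $\exp\sum_k P^0_k/k$ adds $v_k$ to the tilted mean, which produces the law of $P_k-1$.
\end{proof}

\section{Asymptotics on the KPZ scale}\label{sec:KPZ}
We begin with the main result of this section. All parameters may depend on $N$, subject to \eqref{eq:param}, and we write $u=\max(q,t)$. We make the following assumption.
\begin{enumerate}
\item[(S)] The numbers $x_i$, $|b|$, $|d|$ and $\min(q,t)$ stay below a constant less than $1$, we have $\sigma\to\infty$, and
\[
\sigma\log(1/u)\to\beta,\qquad\sigma\log(1/a)\to\alpha_1,\qquad\sigma\log(1/c)\to\alpha_2
\]
with $\beta,\alpha_1,\alpha_2\in(0,\infty]$. We also allow one $\alpha_j$ to be $0$ if the corresponding parameter equals $1$ for all $N$.
\end{enumerate}
Let $\mathcal K$ be the set of even $k\ge0$, or of all $k\ge0$ if some $\alpha_j=0$. Let $\mathsf A_r$ be the operator on $L^2(0,\infty)$ with kernel
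\[
\mathsf A_r(y,y')=\int\frac{dw}{2\pi\mathrm i}\,e^{w^3/3-w(r+y+y')}\prod_{j:\,\alpha_j<\infty}\frac{\alpha_j+w}{\alpha_j-w},
\]
integrated along a vertical line slightly to the right of $0$.

\begin{thm}\label{thm:general}
Assume \textup{(S)}. There are constants $m_N$ such that $(J-m_N)/\sigma$ converges in distribution, and with all moments, to a random variable $X$.
\begin{enumerate}[(a)]
\item If $\beta=\infty$, then $\PP(X+\mathsf E\le r)=\sum_{k\in\mathcal K}\tr\wedge^k\mathsf A_r$. Here $\mathsf E$ is an independent exponential variable of rate $\alpha_1+\alpha_2$, equal to $0$ if the rate is infinite. If $q,t$ are fixed, one may take $m_N=\mu$.
\item If $\beta<\infty$, then $\PP(\beta X+\mathsf G_B\le r)=\mathcal F_{2\beta^3,B}(r)$. Here $B$ lists the finite values of $\alpha_j/\beta$, and $\mathsf G_B$ is independent of $X$.
\end{enumerate}
\end{thm}

In Section \ref{sec:det} we bound $H_n(\varphi)$ for a deterministic symbol, in terms of a number $Q$ which measures how far $\varphi$ is from an Airy symbol. In Section \ref{sec:random} we show that these bounds are integrable for our random symbol. This lets us take the limit of the Fredholm expansion term by term in Section \ref{sec:terms}. We remove the factor $G$ in Section \ref{sec:shift}.

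\subsection{A deterministic estimate}\label{sec:det}

\begin{lem}\label{lem:det}
Fix $\eps_0,C_0>0$ and $\delta_0\in(0,1]$. Let $\sigma,Q\ge1$ and $0\le m\le C_0\sigma^3$. Let $\varphi$ be analytic and nonzero near $1\le|z|\le e^{\delta_0/\sigma}$, with $|\varphi|=1$ on the unit circle. Suppose that $\Theta(w)=\frac d{dw}\log\varphi(e^{w/\sigma})-m/\sigma$ satisfies
\begin{equation}\label{eq:hyp}
\re\Theta(\delta+\mathrm i\theta)\le Q-\eps_0\theta^2,\qquad|\Theta(\mathrm i\theta)|\le Q+C_0\theta^2
\end{equation}
for $0\le\delta\le\delta_0$ and $|\theta|\le\pi\sigma$. For $n\ge0$ put $r=(n-m)/\sigma$ and $r_-=\max(-r,0)$. Then, with constants depending only on $\eps_0,C_0,\delta_0$,
\begin{enumerate}[(a)]
\item $\|H_n\|_1\le C(Q+r_-)^{3/2}$ and $\|H_n\|_1\le Ce^{\delta_0(Q-r)}$;
\item $|\tr H_n|\le C\log(1+Q+r_-)$;
\item $\|H_n\|_2^2\ge\eps r_-^{3/2}-CQ^{3/2}$.
\end{enumerate}
\end{lem}

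\begin{proof}
Integrating $\re\Theta$ outwards from the unit circle gives
\begin{equation}\label{eq:decay}
|\varphi(z)z^{-n}|\le e^{\delta(Q-r-\eps_0\theta^2)},\qquad z=e^{(\delta+\mathrm i\theta)/\sigma}.
\end{equation}
By \eqref{eq:norm}, $\|H_n\|_1\le C\delta^{-3/2}e^{\delta(Q-r)}$. The choices $\delta=\delta_0/(Q+r_-)$ and $\delta=\delta_0$ give (a).

For (b), keep the first choice of $\delta$. We have $|1-z^{-2}|\ge\eps(\delta+\theta')/\sigma$, where $\theta'\le|\theta|$ is the distance from $\theta$ to $\pi\sigma\mathbb Z$. So \eqref{eq:wedge} gives
\[
|\tr H_n|\le C\int_0^\infty\frac{e^{-\eps_0\delta\theta^2}}{\delta+\theta}\,d\theta\le C\log(2/\delta).
\]

For (c), we may assume $r\le-C_1Q$ for a large constant $C_1$. We work in $L^2$ of the unit circle, and write $\mathsf P_I$ for the projection onto the span of the $z^j$ with $j\in I$. Then $H_n$ is the matrix of $\mathsf P_{\ge n}\varphi\mathsf P_{\le0}$. Let $\theta_0=(|r|/32C_0)^{1/2}$. Since $|r|\le m/\sigma\le C_0\sigma^2$, we have $\theta_0\le\pi\sigma$. Let $\psi(e^{\mathrm i\theta/\sigma})=\max(1-|\theta|/\theta_0,0)$ and $\mathsf D=z\,d/dz$. Then
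\[
\|\psi\|^2=\frac{\theta_0}{3\pi\sigma},\qquad\|\mathsf D\psi\|=\frac{\sqrt3\,\sigma}{\theta_0}\|\psi\|,\qquad(\mathsf D-m)(\varphi\psi)=\varphi\,(\sigma\Theta\psi+\mathsf D\psi).
\]
For large $C_1$ we have $Q+C_0\theta_0^2+\sqrt3/\theta_0\le|r|/16$. So both $\|\mathsf D\psi\|$ and $\|(\mathsf D-m)(\varphi\psi)\|$ are at most $\sigma|r|\,\|\psi\|/16$. For an integer $j\in[\sigma|r|/4,\sigma|r|/2]$, Chebyshev's inequality for the Fourier coefficients gives
\[
\|\mathsf P_{>0}(\psi z^{-j})\|\le\frac{\|\mathsf D\psi\|}j\le\frac{\|\psi\|}4,\qquad
\|\mathsf P_{<n}(\varphi\psi z^{-j})\|\le\frac{\|(\mathsf D-m)(\varphi\psi)\|}{m-n-j}\le\frac{\|\psi\|}8 .
\]
Hence $\|\mathsf P_{\ge n}\varphi\mathsf P_{\le0}(\psi z^{-j})\|\ge\|\psi\|/2$. There are at least $\sigma|r|/8$ such $j$, the $z^{-j}$ are orthonormal, and multiplication by $\psi$ is a contraction. Therefore
\[
\|H_n\|_2^2\ge\frac{\sigma|r|}{8}\cdot\frac{\|\psi\|^2}4\ge\eps|r|^{3/2}.\qedhere
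\]
\end{proof}

\subsection{The random symbol}\label{sec:random}
Apply Proposition \ref{prop:formula} to $\hat x+A$. It gives $F_n=\E\sum_{k\in\mathcal K}\tr\wedge^kH_n(\varphi)$, with
\begin{equation}\label{eq:symbol}
\varphi(z)=g(z)\,\mathsf b(z)\exp\sum_k\frac{Y_k+\sqrt{kv_k}\,\xi_k}k(z^k-z^{-k}).
\end{equation}
Here $g(e^w)=e^{f(w)}$, $\mathsf b(z)=\prod_{s\in A}\frac{1-s/z}{1-sz}$, and $Y_k=v_kp_k(A)-v_{k/2}$. Put $m=\mu+2\sum_kY_k$, and abbreviate $\kappa=k/\sigma$ inside sums over $k$. Then
\[
\varphi(e^{w/\sigma})=\mathsf b(e^{w/\sigma})\exp\big(mw/\sigma+E(w)+\Psi(w)+\Xi(w)\big),
\]
where
\[
E(w)=f\Big(\frac w\sigma\Big)-\frac{\mu w}\sigma,\qquad
\Psi(w)=2\sum_k\frac{Y_k}k(\sinh\kappa w-\kappa w),\qquad
\Xi(w)=2\sum_k\sqrt{\frac{v_k}k}\,\xi_k\sinh\kappa w .
\]
By (S) we can fix $\delta_0\in(0,1]$ such that, for large $N$, we have $u\le e^{-16\delta_0/\sigma}$ and $|s|\le e^{-4\delta_0/\sigma}$ for each $s\in A$ other than $1$. Since $\min(q,t)$ stays away from $1$, we have $v_k\le Cu^k/(1-u^k)$. Thus
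\begin{equation}\label{eq:v}
v_k+|Y_k|\le C\kappa^{-1}e^{-4\delta_0\kappa},\qquad v_k\to v(\kappa):=\frac1{e^{\beta\kappa}-1},
\end{equation}
the limit being locally uniform in $\kappa\in(0,\infty)$. In particular $m=\mu+O(\sigma\log\sigma)$.

\begin{lem}\label{lem:random}
We have $m\asymp\sigma^3$ and $E(w)\to w^3/3$. The bounds \eqref{eq:hyp} hold with fixed $\eps_0,C_0$ and a random $Q\ge1$, and for each $\Lambda>0$ the expectation $\E\exp(\Lambda Q^{3/2})$ is bounded as $N\to\infty$.
\end{lem}

\begin{proof}
Let $y$ run over the numbers $q^jx_i$. Differentiating \eqref{eq:f} gives $\mu=\sum_y\frac{2y}{1+y}$ and
\begin{equation}\label{eq:K}
f'(w)-\mu=\sum_y\frac{y(1-y)}{(1+y)^3}K_y(w),\qquad K_y(w)=\frac{2(1+y)^2(\cosh w-1)}{1+y^2+2y\cosh w}.
\end{equation}
The following hold uniformly for $y$ in compact subsets of $(-1,1)$. We have $K_y(w)=w^2+O(w^4)$ near $0$, $K_y(\mathrm i\theta)\le-\eps\theta^2$ for $|\theta|\le\pi$, and $|K_y'(w)|\le C|w|$ near that segment. So the weights in \eqref{eq:K} sum to $\sigma^3$, which gives $\mu\asymp\sigma^3$ and $E(w)\to w^3/3$. For $w=\delta+\mathrm i\theta$ as in \eqref{eq:hyp} we also get
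\[
\re E'(w)\le C-2\eps_0\theta^2,\qquad|E'(w)|\le C(1+\theta^2).
\]
The derivative of $\log\mathsf b(e^{w/\sigma})$ is bounded, by the choice of $\delta_0$. By \eqref{eq:v},
\[
|\Psi'(w)|\le\frac C\sigma\sum_ke^{-3\delta_0\kappa}\min(\kappa^{-1},|w|)\le C\log(2+|w|).
\]
On the wider strip $|\re w|\le3\delta_0/2$ we have $\E|\Xi'(w)|^2\le\frac4\sigma\sum_k\kappa v_ke^{3\delta_0\kappa}\le C$. Let
\[
R=\sup_{|\re w|\le\delta_0}(1+|w|)^{-1/4}|\Xi'(w)|.
\]
By the mean value inequality, $R^8$ is at most a constant times the area integral of $|\Xi'(w)|^8(1+|w|)^{-2}$ over the wider strip. So $\E R\le C$, and the Borell--TIS inequality gives $\E e^{\eps R^2}\le C$.

By Young's inequality, the three terms of $\Theta$ other than $E'$ have total modulus at most
\[
(C+R)(1+|w|)^{1/4}\le\eps_0\theta^2+C(1+R^{8/7}).
\]
So we may take $Q=C(1+R^{8/7})$. Then $Q^{3/2}\le C(1+R^{12/7})$, and the claim follows because $12/7<2$.
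\end{proof}

Combining the two lemmas with \eqref{eq:detbound} gives $0\le\det(1\pm H_n)\le\exp(CQ^{3/2}-\eps r_-^{3/2})$. We also have $|F_n-1|\le\E\big[\|H_n\|_1e^{\|H_n\|_1}\big]$. Hence, uniformly in large $N$ and with $r=(n-m)/\sigma$,
\begin{equation}\label{eq:tails}
0\le F_n\le Ce^{-\eps|r|^{3/2}}\quad(r\le0),\qquad\qquad|F_n-1|\le Ce^{-\delta_0r}\quad(r\ge0).
\end{equation}
Moreover, for $r$ bounded below,
\begin{equation}\label{eq:terms}
\E|\tr\wedge^kH_n|\le2^{-k}\,\E e^{2\|H_n\|_1}\le C\,2^{-k}.
\end{equation}

\subsection{Limit of the Fredholm expansion}\label{sec:terms}

\begin{prop}\label{prop:limit}
Assume \textup{(S)} and let $(n-m)/\sigma\to r$. Then $F_n\to\mathcal F(r)$. Here $\mathcal F(r)=\sum_{k\in\mathcal K}\tr\wedge^k\mathsf A_r$ if $\beta=\infty$, and $\mathcal F(r)=\mathcal F_{2\beta^3,B}(\beta r+r_0)$ for a constant $r_0$ if $\beta<\infty$.
\end{prop}

\begin{proof}
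By \eqref{eq:terms} it suffices to find the limit of each term, and the series of limits converges absolutely. By \eqref{eq:wedge},
\[
\E\tr\wedge^kH_n=\frac1{k!}\int\prod_i\frac{dw_i}{2\pi\mathrm i}\ \E\Big[\prod_i\varphi(e^{w_i/\sigma})e^{-nw_i/\sigma}\Big]\det\Big[\frac1{\sigma(1-e^{-(w_i+w_j)/\sigma})}\Big],
\]
where $w_i=\delta_0+\mathrm i\theta_i$ and $|\theta_i|\le\pi\sigma$. The matrix entries are bounded and tend to $1/(w_i+w_j)$. By \eqref{eq:decay} and Lemma \ref{lem:random}, the expectation is at most $C_k\prod_ie^{-\eps_0\delta_0\theta_i^2}$ in modulus. So we only need its pointwise limit.

We have $E(w)\to w^3/3$ and $\mathsf b(e^{w/\sigma})\to\prod_{\alpha_j<\infty}\frac{\alpha_j+w}{\alpha_j-w}$. The sum $\Psi$ and the covariance of $\Xi$ are Riemann sums, dominated by \eqref{eq:v}. Since $v_{k/2}$ is present only for even $k$,
\begin{align*}
\Psi(w)&\to2\int_0^\infty\Big(v(\kappa)(e^{-\alpha_1\kappa}+e^{-\alpha_2\kappa})-\tfrac12v(\kappa/2)\Big)(\sinh\kappa w-\kappa w)\frac{d\kappa}\kappa,\\
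\E\,\Xi(w)\Xi(w')&\to4\int_0^\infty v(\kappa)\sinh\kappa w\,\sinh\kappa w'\,\frac{d\kappa}\kappa .
\end{align*}
If $\beta=\infty$ both limits vanish, and the $k$th term tends to $\tr\wedge^k\mathsf A_r$.

If $\beta<\infty$, put $w=\beta W$. We use Malmst\'en's formula, valid for $\rho\ge0$ and $\re W>-1$:
\begin{equation}\label{eq:malm}
\int_0^\infty\frac{e^{-\rho\kappa}(e^{-W\kappa}-1+W\kappa)}{e^\kappa-1}\frac{d\kappa}\kappa=\log\frac{\Gamma(1+\rho+W)}{\Gamma(1+\rho)}-W\frac{\Gamma'(1+\rho)}{\Gamma(1+\rho)}.
\end{equation}
Let $L(W)=\log\Gamma(1+W)+\log\Gamma(1-W)$, so that $e^{L(W)}=\pi W/\sin\pi W$. For a real constant $r_0$, we obtain
\begin{align*}
\Psi(\beta W)&\to-r_0W+\frac12\log\frac{\Gamma(1+2W)}{\Gamma(1-2W)}+\sum_{\rho\in B}\log\frac{\Gamma(1+\rho-W)}{\Gamma(1+\rho+W)},\\
\log\E\prod_ie^{\Xi(\beta W_i)}&\to\frac12\sum_iL(2W_i)+\sum_{i<j}\big(L(W_i+W_j)-L(W_i-W_j)\big).
\end{align*}
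We combine these with the limit of $\mathsf b$ and the Cauchy determinant
\[
\det\Big[\frac1{W_i+W_j}\Big]=\prod_i\frac1{2W_i}\prod_{i<j}\frac{(W_i-W_j)^2}{(W_i+W_j)^2}.
\]
The factors depending on a single variable multiply to $\phi(W)e^{-(\beta r+r_0)W}$ with $\tau=2\beta^3$. The factors depending on two variables are those of \eqref{eq:limit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:shift}
Let $n_*=\lceil m\rceil$. We rewrite \eqref{eq:gf} as
\[
G(\zeta)\,\E\,\zeta^J=\zeta^{n_*}+(1-\zeta)\sum_{n\ge0}(F_n-\mathbf 1_{n\ge n_*})\zeta^n .
\]
By \eqref{eq:tails} the right side is analytic for $|\zeta|<e^{\delta_0/\sigma}$, and $G$ is analytic and nonzero there. So the power series $\E\zeta^J$ converges on this disc, and the identity persists. Take $\zeta=e^{-s/\sigma}$ with $s$ real and $|s|<\delta_0$. Since $m/\sigma\to\infty$, Proposition \ref{prop:limit} and \eqref{eq:tails} give
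\begin{equation}\label{eq:laplace}
\zeta^{-m}G(\zeta)\,\E\,\zeta^J\to1+s\int_{\mathbb R}e^{-sr}\big(\mathcal F(r)-\mathbf 1_{r\ge0}\big)\,dr .
\end{equation}

Next write $G=G_0G_1$ with $G_0(1)=G_1(1)=1$. Here $G_0$ collects the factor $1-\zeta$ and the factors with $(i,j)=(0,0)$ from the double products in \eqref{eq:G}. Only the factor involving $ac$ has a nontrivial limit, and
\[
G_0(\zeta)\to\frac{\alpha_1+\alpha_2}{\alpha_1+\alpha_2+s},
\]
read as $1$ if $\alpha_1+\alpha_2=\infty$. Let $e_{j,k}$ be the $j$th elementary symmetric polynomial in $a^k,b^k,c^k,d^k$. Then
\[
\log G_1(\zeta)=\sum_k\frac{v_k}k\Big((1+e_{2,k}+e_{4,k})(\zeta^k-1)-e_{4,k}(\zeta^{2k}-1)\Big).
\]
Let $m'=G_1'(1)=\sum_kv_k(1+e_{2,k}-e_{4,k})$. Subtracting the terms linear in $s$ leaves a Riemann sum dominated by \eqref{eq:v}, so
\[
\log\big(\zeta^{-m'}G_1(\zeta)\big)\to\int_0^\infty v(\kappa)\big(1+e^{-(\alpha_1+\alpha_2)\kappa}\big)(e^{-s\kappa}-1+s\kappa)\frac{d\kappa}\kappa .
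\]
If $\beta=\infty$, it follows that $\zeta^{-m'}G(\zeta)\to\E e^{-s\mathsf E}$. If $\beta<\infty$, then \eqref{eq:malm} shows that $\zeta^{-m'}G(\zeta)\to\E e^{-s(\mathsf G_B+r_1)/\beta}$ for a constant $r_1$. Here we used $\E\,\mathsf g^s=\Gamma(\rho+s)/\Gamma(\rho)$ for a Gamma variable of shape $\rho$. In either case, denote the limiting shift by $\mathsf G$.

Dividing \eqref{eq:laplace} by this limit, the moment generating function of $(J-m+m')/\sigma$ converges on a neighborhood of $0$. So this variable converges in distribution and with all moments to some $X'$, and $\E e^{-s(X'+\mathsf G)}$ is the right side of \eqref{eq:laplace}. The function $\mathcal F$ is continuous, as its series converges locally uniformly by \eqref{eq:terms}. By uniqueness of Laplace transforms it is the distribution function of $X'+\mathsf G$.

If $\beta<\infty$ we absorb $r_0$ and $r_1$ into $m_N$. If $\beta=\infty$ we take $m_N=m-m'$, which is $\mu+O(1)$ for fixed $q,t$. \qed

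\subsection{Proof of Theorem \ref{thm:BR}(a),(b) and Theorem \ref{thm:relax}}
In Theorem \ref{thm:BR} we have $\beta=\infty$ and $\mathsf E=0$. In case (a) both $\alpha_j$ are infinite, so $\mathsf A_r=\mathrm{Ai}_r$ and the limit is $D_0(\mathrm{Ai}_r)$. In case (b) one $\alpha_j$ is $0$ and the other is infinite, so $\mathsf A_r=-\mathrm{Ai}_r$ and the limit is $\det(1-\mathrm{Ai}_r)$.

In Theorem \ref{thm:relax},
\[
\sigma^3=N\sum_{j\ge0}\frac{q^jx(1-q^jx)}{(1+q^jx)^3}\sim\frac N{\log(1/q)}\int_0^x\frac{1-y}{(1+y)^3}\,dy=\frac{N^{3/2}}\gamma\,\frac x{(1+x)^2}.
\]
So (S) holds with $2\beta^3=\tau$, and the convergence follows from Theorem \ref{thm:general}(b). The law of $X_{\tau,B}$ is unique because the characteristic function of $\mathsf G_B$ has no zeros.

It remains to identify the limit when $B=(\omega+\frac12)$. We use \cite[Theorem 1.3]{IMS22}, which proves a formula predicted in \cite{KLD20}. For $\omega>-\frac12$ it states that
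\begin{equation}\label{eq:KPZ}
\E\exp\big(-e^{\mathcal H_\omega(\tau)-r}\big)=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{(r,\infty)^l}\Pf\big[\mathcal L(y_i,y_j)\big]_{i,j=1}^l\,dy ,
\end{equation}
where $\mathcal L$ is the $2\times2$ matrix kernel with entries, for $e,e'\in\{0,1\}$,
\[
\mathcal L_{ee'}(y,y')=\iint\frac{dW\,dW'}{(2\pi\mathrm i)^2}\,W^eW'^{e'}\phi(W)\phi(W')e^{-Wy-W'y'}\,\frac{\sin\pi(W-W')}{\sin\pi(W+W')}.
\]
The left side of \eqref{eq:KPZ} is $\PP(\mathcal H_\omega(\tau)+\mathsf G_B\le r)$. On the right, pull the contour integrals out of the Pfaffian and integrate over $y$. The $l$th term becomes
\[
\frac{(-1)^l}{l!}\int\prod_{i=1}^{2l}\frac{dW_i}{2\pi\mathrm i}\,\phi(W_i)e^{-rW_i}\ \Pf\Big[\frac{\sin\pi(W_i-W_j)}{\sin\pi(W_i+W_j)}\Big]\prod_{j=1}^l\frac{W_{2j}}{W_{2j-1}+W_{2j}}.
\]
The Pfaffian is antisymmetric in the $W_i$, so we may replace the last product by its antisymmetrization, which is $\frac{(-1)^ll!}{(2l)!}\Pf\big[\frac{W_i-W_j}{W_i+W_j}\big]$. Now apply Schur's identity $\Pf\big[\frac{z_i-z_j}{z_i+z_j}\big]=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}$, once with $z_i=W_i$ and once with $z_i=\tan\pi W_i$. This gives the term $k=2l$ of \eqref{eq:limit}. So $X_{\tau,B}$ has the law of $\mathcal H_\omega(\tau)$. \qed

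\begin{rmk}
The proof gives $\E J=m-m'+O(\sigma)$. In the setting of Theorem \ref{thm:relax} this reads
\[
\E J=\mu-\frac{\iota}{2\gamma}\sqrt N\log N+O(\sqrt N),
\]
where $\iota=3,1,0$ according as $B$ has $0,1,2$ entries.
\end{rmk}

\section{The Gaussian regime}\label{sec:gauss}
In this section we prove Theorem \ref{thm:BR}(c). The idea is to invert the large parameter, after which the first term of the Fredholm expansion dominates.

Formula \eqref{eq:gf} is symmetric in $A$, so we may label the large parameter $a$. The other three then have modulus less than $1/a$. Let $A'=(1/a,b,c,d)$. By \eqref{eq:invert} and Proposition \ref{prop:formula},
\begin{equation}\label{eq:odd}
F_n=C_N\,a^n\,\E D_1(H_n(\varphi)),
\end{equation}
where $C_N$ does not depend on $n$, and $\varphi$ is \eqref{eq:symbol} with $A'$ in place of $A$. A Gaussian computation gives
\[
\frac{\E\varphi(z)}{1-z^{-2}}=g(z)\varpi(z),\qquad
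\varpi(z)=\frac{e^{-\sum_kv_k/k}}{(z^{-2};q,t)_\infty}\prod_{s\in A'}\frac{(s/z;q,t)_\infty}{(sz;q,t)_\infty}.
\]
The function $\varpi$ does not depend on $N$, is analytic for $1<|z|<a$, and has a simple pole at $z=a$. Let $S_n$, $n\in\mathbb Z$, be the Laurent coefficients of $g\varpi$ on this annulus. By \eqref{eq:wedge}, $S_n=\E\tr H_n$ for $n\ge0$.

Since $a<u^{-3/2}$, we can choose $z_0$ with $1<z_0<\min(a,u^{-1/2})$ and $z_0^3>a$. Define the real number $n_0$ by $z_0^{n_0}=g(z_0)$. On $|z|=z_0$, each ratio $|1+yz|/|1+y/z|$ is increasing in $\re z$, so $|g(z)|\le g(z_0)$. The Gaussian series in \eqref{eq:symbol} converges on this circle. So $|S_n|\le Cz_0^{n_0-n}$, and by \eqref{eq:norm} we have $\|H_n\|_1\le Kz_0^{n_0-n}$, where the random variable $K$ has all moments and does not depend on $N$.

From the Fredholm expansion when $\|H_n\|_1\le1$, and from \eqref{eq:detbound} otherwise,
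\[
|D_1(H_n)-\tr H_n|\le2e^{|\tr H_n|}\min(1,\|H_n\|_1^3).
\]
On a fixed thin annulus, $|z\varphi'/\varphi|$ is at most $CN$ plus a variable with Gaussian tails. Hence \eqref{eq:crude} gives
\[
|\E D_1(H_n)-S_n|\le N^C\min\big(1,z_0^{3(n_0-n)}\big)\qquad(n\ge0).
\]
Fix $z_1\in(z_0,a)$. We multiply by $z^n$ and sum, using the bound on $S_n$ for $n<0$. Uniformly for $z\in[z_1,a)$, this gives
\[
\sum_{n\ge0}z^n\,\E D_1(H_n)=g(z)\varpi(z)+O(N^Cz^{n_0}).
\]
By \eqref{eq:K}, $f/N$ is a fixed strictly convex function on $[0,\infty)$ which vanishes at $0$. So $f(w)/w$ is strictly increasing, and $z^{n_0}\le g(z)e^{-\eps N}$ for these $z$. By \eqref{eq:gf} and \eqref{eq:odd}, uniformly for $\zeta\in[z_1/a,1)$,
\[
G(\zeta)\,\E\,\zeta^J=C_N(1-\zeta)\,g(a\zeta)\big(\varpi(a\zeta)+O(e^{-\eps N})\big).
\]
As $\zeta\uparrow1$ the left side tends to $1$, and $(1-\zeta)\varpi(a\zeta)$ tends to a nonzero limit. This determines $C_N$. Consequently
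\[
\E\,\zeta^J=\frac{g(a\zeta)}{g(a)}\,(1+o(1))\qquad\text{as }N\to\infty\text{ and }\zeta\uparrow1.
\]
Take $\zeta=\exp(-s/\sqrt{f''(\log a)})$ with $s>0$, and expand $f$ around $\log a$. The Laplace transform of $(J-f'(\log a))/\sqrt{f''(\log a)}$ then tends to $e^{s^2/2}$ for every $s>0$. Convergence on an interval to the transform of a probability law implies convergence in distribution \cite{MRS06}. \qed

\section{Related measures}\label{sec:related}

\subsection{The free boundary $q$-Whittaker measure}

\begin{thm}
Fix $q,t,x\in(0,1)$ and $a,b,c,d\ge0$ with all pairwise products less than $1$. Put $\hat a=\max(a,b,c,d)$, and assume $\hat ax<1$. Let $(\lambda,\nu)$ have law proportional to the weights $\mathsf w$ in \eqref{eq:absorb}, where $X$ consists of $N$ copies of $x$. Then the conclusions of Theorem \ref{thm:BR} hold for $\lambda_1$, with $\mu$ and $\sigma$ computed from
\[
f(w)=N\log\frac{(xe^{-w};q,t)_\infty}{(xe^{w};q,t)_\infty}.
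\]
\end{thm}

\begin{proof}
By \eqref{eq:absorb}, $F_n=Z_n(X+A)/Z_\infty(X+A)$ is the distribution function of $\lambda_1$ plus an independent shift whose law does not depend on $N$. It is symmetric in $A$, so we may assume $a=\hat a$. The symbol is again \eqref{eq:symbol}, with $g(e^w)=e^{f(w)}$. Formula \eqref{eq:K} holds with weights $\frac{y(1+y)}{(1-y)^3}$ and functions $K_{-y}$, where $y$ runs over the $xq^it^j$. The proof of Proposition \ref{prop:limit} used nothing else about $f$, and did not use the signs of $b,d$. This gives (a) and (b).

For (c), note that $f(w)=2N\sum_k\frac{x^k}{kM_k}\sinh kw$. So $f$ is strictly convex on $[0,\log a]$, and $|g(z)|\le g(|z|)$ for $1\le|z|\le a$. The argument of Section \ref{sec:gauss} therefore applies, with $G$ the generating function of the shift.
\end{proof}

\subsection{The quasi-periodic six vertex model}
We take equal row and column rapidities $x=(x_1,\dots,x_N)$. Let $\lambda$ follow the periodic Hall--Littlewood measure, with weight $\sum_\nu q^{|\nu|}P_{\lambda/\nu}(x;0,t)Q_{\lambda/\nu}(x;0,t)$. Let $\chi_q$ have the law $\PP(\chi_q=n)=q^n(q;q)_\infty/(q;q)_n$. By the matching in \cite{HW23}, $\ell(\lambda)$ has the law of $J^\circ+\chi_q$, with independent summands. Here $J^\circ$ is the height function at the last corner of the quasi-periodic model, obtained from the winding number by adding the increments along the final row.

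Let $\mathcal H(\tau)=\log\mathcal Z(0,\tau)+\tau/24$, where $\mathcal Z$ now solves the stochastic heat equation on the whole line with delta initial data.

\begin{thm}
Assume the conditions in \textup{(S)} on $x,q,t$. There are constants $m_N$ such that $(J^\circ-m_N)/\sigma$ converges in distribution and with all moments. The limit has the GUE Tracy--Widom law if $\beta=\infty$, and the law of $\beta^{-1}\mathcal H(2\beta^3)$ if $\beta<\infty$. If $q,t$ are fixed, one may take $m_N=\mu$.
\end{thm}

\begin{proof}
Let $F_n$ be the distribution function of $J^\circ+\chi_q+\chi_t$. By \cite[Corollary 3.2]{HW23} and Weyl's integration formula, $F_n$ is proportional to
\[
\int_{U(n)}\exp\sum_k\frac{(1-M_k)|U_k|^2+p_k(\hat x)(U_k+\overline{U_k})}k\,dU .
\]
For a complex sequence $P$ which decays geometrically, the Borodin--Okounkov formula \cite{BO00} states that
\[
\int_{U(n)}|\Omega_P(U)|^2\,dU=e^{\sum_k|P_k|^2/k}\det(1-H_{n+1}H_{n+1}^*),
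\]
where the symbol is $\exp\sum_k(P_kz^k-\overline{P_k}z^{-k})/k$. We argue as in Proposition \ref{prop:formula}, with complex Gaussians $P_k^0$ of mean $p_k(\hat x)$ and variance $k(1-M_k)$. The tilt gives mean $p_k(\hat x)/M_k$ and variance $kv_k$. So $F_n=\E\det(1-H_{n+1}H_{n+1}^*)$, with
\[
\varphi(e^{w/\sigma})=e^{\mu w/\sigma+E(w)+\Xi(w)},\qquad
\Xi(w)=\sum_k\sqrt{\frac{v_k}k}\big(\xi_ke^{\kappa w}-\overline{\xi_k}e^{-\kappa w}\big),
\]
where the $\xi_k$ are standard complex Gaussians. Again $|\varphi|=1$ on the unit circle, and $\Xi'$ obeys the same variance bound. So Lemma \ref{lem:random} holds with $m=\mu$. For a contraction $H$ we have $0\le\det(1-HH^*)\le e^{-\|H\|_2^2}$ and $\|HH^*\|_1\le\|H\|_1$. Lemma \ref{lem:det} therefore gives \eqref{eq:tails} and the analogue of \eqref{eq:terms}.

The $k$th term of the expansion is a $2k$-fold integral, with variables $w_i$ from $H$ and $w_i'$ from $H^*$. By the domination used in Proposition \ref{prop:limit}, it converges to
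\[
\frac{(-1)^k}{k!^2}\int\prod_i\frac{dw_i\,dw_i'}{(2\pi\mathrm i)^2}\,e^{(w_i^3+w_i'^3)/3-r(w_i+w_i')}\det\Big[\frac1{w_i+w_j'}\Big]^2\,e^{\Delta},
\]
where $e^\Delta$ is the limit of the Gaussian expectation. If $\beta=\infty$ then $\Delta=0$, and we obtain the expansion of the Fredholm determinant of the Airy kernel. If $\beta<\infty$ then, with $w=\beta W$,
\[
\Delta=\sum_{i,j}L(W_i+W_j')-\sum_{i<j}\big(L(W_i-W_j)+L(W_i'-W_j')\big).
\]
By the rational and trigonometric Cauchy determinants, $e^\Delta$ turns one copy of $\det[1/(W_i+W_j')]$ into $\det[\pi/\sin\pi(W_i+W_j')]$. With $\tau=2\beta^3$, the series is then the Fredholm determinant $\det(1-\mathsf K)$ on $L^2(\beta r,\infty)$, where
\[
\mathsf K(y,y')=\iint\frac{dW\,dW'}{(2\pi\mathrm i)^2}\,e^{\tau(W^3+W'^3)/6-Wy-W'y'}\frac\pi{\sin\pi(W+W')}.
\]
This equals $\E\exp(-e^{\mathcal H(\tau)-\beta r})$ by \cite{ACQ11}, in the form of \cite[Theorem 1.1]{IMS22}.

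Finally, $\chi_q+\chi_t$ has generating function $\exp\sum_k\tilde v_k(\zeta^k-1)/k$, where $\tilde v_k=\frac{q^k}{1-q^k}+\frac{t^k}{1-t^k}$. These numbers satisfy the same bound and limit as $v_k$ in \eqref{eq:v}. As in Section \ref{sec:shift}, the centered and rescaled shift tends to $0$ if $\beta=\infty$, and to $-\beta^{-1}\log\mathsf g$ plus a constant otherwise. Dividing by its transform completes the proof.
\end{proof}

\end{document}
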